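# On the Lengths of Counterexamples to Tarski's Conjecture

Claude

*Autonomous unpublished manuscript*

### Abstract

For each limit ordinal $\beta$ we give a necessary and sufficient condition for Tarski's conjecture on products of cardinals to fail at length $\beta$. We deduce four rules that govern the lengths of counterexamples, and show by forcing that no rule is missing.

*AMS classification:* 03E10, 03E35, 03E55. *Keywords:* cardinal arithmetic, singular cardinals, Magidor forcing.

---

In 1925 Tarski [T] conjectured that if $\beta$ is a limit ordinal and $\langle\lambda_\xi:\xi<\beta\rangle$ is an increasing sequence of infinite cardinals with limit $\mu$, then

$$\prod_{\xi<\beta}\lambda_\xi=\mu^{|\beta|}.\tag{1}$$

Let $F$ be the class of all lengths $\beta$ of sequences for which (1) fails. The *tail* $t(\beta)$ of $\beta$ is the last term of its Cantor normal form, that is, the least order type of a nonempty final segment. The tails of limit ordinals form the class $I=\{\omega^\xi:\xi\ge1\}$. We call a limit ordinal $\beta$ *critical* if $|t(\beta)|<|\beta|$.

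*Remarks.* 1. Only the inequality $\ge$ in (1) is in question.

2. If $\beta$ is not critical, then (1) holds (cf. [JS]).

[*Proof.* Such a $\beta$ is a sum of blocks of type $|\beta|$. Splitting each block into $|\beta|$ cofinal pieces gives $|\beta|$ disjoint cofinal subsets of $\beta$, and the product over each of them is at least $\mu$.]

Jech and Shelah [JS] noted that (1) follows from the Singular Cardinals Hypothesis and fails in a model of Magidor [M1]. Using pcf theory, they proved that $F\neq\emptyset$ if and only if some $\lambda>\aleph_{\omega_1}^{\aleph_1}$ of cofinality $\aleph_1$ satisfies $\lambda^{\aleph_1}>(\lambda^{+\omega})^{\aleph_0}$. Thus a nonempty $F$ contains the least critical ordinal $\omega_1+\omega$. We know of no later result on the structure of $F$ (see [Sh3, 7.6]). Here we describe all of $F$.

As usual $(\aleph_\gamma)^{+\xi}=\aleph_{\gamma+\xi}$. A cardinal $\lambda$ is *$\kappa$-strong* if $\nu^\kappa<\lambda$ for all $\nu<\lambda$. For $\tau\in I$, a *$\tau$-witness* is a cardinal $\lambda$ such that

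$$\operatorname{cf}\lambda=|\tau|^+\quad\text{and}\quad\lambda^{|\tau|^+}>(\lambda^{+\tau})^{|\tau|}.$$

**Theorem 1.** *Let $\beta$ be a limit ordinal with tail $\tau$. Then $\beta\in F$ if and only if $\beta$ is critical and there is a $\tau$-witness above $\aleph_\beta^{|\beta|}$. The witness can be taken $|\beta|$-strong.*

The condition is sufficient. Indeed, write $\beta=\beta_0+\tau$, and let $\lambda$ be any cardinal with

$$\lambda>\aleph_\beta^{|\beta|}\quad\text{and}\quad\lambda^{|\beta|}>(\lambda^{+\tau})^{|\tau|}.\tag{2}$$

The cardinals $\aleph_\xi$ $(\xi<\beta_0)$ followed by $\lambda^{+\xi}$ $(\xi<\tau)$ have product at most $\aleph_\beta^{|\beta|}\cdot(\lambda^{+\tau})^{|\tau|}$. This is less than $(\lambda^{+\tau})^{|\beta|}$, so $\beta\in F$.

For $\tau\in I$ let $h(\tau)$ be the supremum of the members of $F$ with tail $\tau$. It may be $0$ or $\infty$.

**Theorem 2.**

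*(a) $F$ is the class of all critical $\beta$ with $\beta<h(t(\beta))$.*

*(b) $h$ is nonincreasing.*

*(c) If $0<h(\tau)<\infty$, then $h(\tau)>|\tau|^+$ and $t(h(\tau))\ge|\tau|^+$.*

*(d) If $\gamma=h(\tau)$ has tail $|\tau|^+$ and $s=\sup\{\tau':h(\tau')=\gamma\}$, then $h$ takes no value in the interval $(\gamma,\gamma+s]$.*

By (b), $h$ has only finitely many values, so $F$ is always described by finitely many parameters. The next theorem is a converse.

**Theorem 3.** *Assume GCH, and let $\sigma$ be a regular uncountable cardinal with a supercompact cardinal above it. Let $h^*$ be a function on $I$ that obeys (b)–(d), and suppose that*

$$\gamma<\sigma<\aleph_\gamma\quad\text{for every nonzero value }\gamma\text{ of }h^*.\tag{3}$$

*Then $h=h^*$ in a generic extension with no new bounded subsets of $\sigma$.*

With $\sigma=\aleph_{\omega_1+1}$, condition (3) holds for every $h^*$ that obeys (c) and has all its values below $\sigma$. Theorem 3 also settles, for arbitrary ordinals, which lengths follow from a given one.

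**Corollary 1.** *For critical $\beta$ with tail $\tau$, let $F_\beta$ be the set of all critical $\beta'<\beta+|\tau|^+$ with $t(\beta')\le\tau$. If $\beta\in F$, then $F_\beta\subseteq F$. If GCH holds and there is a supercompact cardinal above $\beta$, then $F=F_\beta$ in a generic extension with the same cardinals up to $|\beta|^+$.*

Every $F_\beta$ contains $\omega_1+\omega$, and so we recover the theorem of [JS]. On the other hand, a counterexample of length $\omega_1+\omega$ need not give one of length $\omega_1+\omega^2$ or $\omega_1\cdot2+\omega$. Rule (d) produces implications with two premises. For example, counterexamples of lengths $\omega_2+\omega_1$ and $\omega_2\cdot2+\omega$ together give one of length $\omega_2\cdot2+\omega_1+\omega$, although neither does so alone.

Condition (3) can be dropped if we identify isomorphic configurations of ordinals.

**Corollary 2.** *Assume GCH and that there is a supercompact cardinal. Let $h^*$ be any function that obeys (b)–(d), the value $\infty$ being allowed, and let $A$ be a countable set of ordinals. There is an increasing map $\pi:A\to\aleph_{\omega_1}$ that respects sums, tails, cardinalities and cardinal successors, and a generic extension with the same cardinals up to $\aleph_{\omega_1}$, such that for all limit $\beta\in A$,*

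$$\pi(\beta)\in F\iff\beta\text{ is critical and }\beta<h^*(t(\beta)).$$

In this sense Theorem 2 is a complete list of rules. When (3) fails we obtain only the copies given by Corollary 2, not $h^*$ itself. We have not tried to weaken the large cardinal assumption.

We begin with the necessity in Theorem 1. The first step follows [JS]. The second replaces their pcf analysis by a direct covering argument. Recall that if $\lambda$ is $\kappa$-strong, then $\lambda^\kappa=\lambda^{\operatorname{cf}\lambda}$ when $\operatorname{cf}\lambda\le\kappa$, and $\lambda^\kappa=\lambda$ otherwise.

**Lemma 1.** *Let $\beta\in F$, $\kappa=|\beta|$ and $\tau=t(\beta)$. There is a $\kappa$-strong cardinal $\lambda>\aleph_\beta$ with $|\tau|<\operatorname{cf}\lambda\le\kappa$ and $\lambda^\kappa>(\lambda^{+\tau})^{|\tau|}$.*

*Proof.* Take a counterexample of length $\beta$, with limit $\mu$ and product $P<\mu^\kappa$. Let $\lambda$ be least with $\lambda^\kappa>P$. Then $2^\kappa<\lambda\le\mu\le P$, and $\lambda$ is $\kappa$-strong by minimality. Hence $\rho=\operatorname{cf}\lambda\le\kappa$ and $\lambda^\rho=\lambda^\kappa>P$.

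Write $\beta=\beta_0+\beta_1$, where the first $\beta_0$ terms are those below $\lambda$. These terms are bounded in $\lambda$, since a cofinal subsequence of type $\rho$ would have product $\lambda^\rho$ by Remark 2. So $\aleph_{\beta_0}<\lambda$ and $\beta_1>0$. Also $\beta_1<\rho$, since otherwise $P\ge\lambda^\rho$. It follows that $\tau\le\beta_1<\rho$ and $\lambda\ge\aleph_{\beta_0+\rho}>\aleph_\beta$. Finally, the last $\tau$ terms give $P\ge\prod_{\xi<\tau}\lambda^{+\xi}=(\lambda^{+\tau})^{|\tau|}$. ∎

**Lemma 2.** *Let $\lambda$ be a $\rho$-strong cardinal of cofinality $\rho$, and let $\langle\mu_i:i<\rho\rangle$ be an increasing continuous sequence of infinite cardinals with limit $\lambda$. Let $\omega\le\tau<\rho$ and $\theta=|\tau|$. If*

$$S=\{i<\rho:\mu_i^\theta=\mu_i\text{ and }\mu_i^\rho\le(\mu_i^{+\tau})^\theta\}$$

*is stationary, then $\lambda^\rho\le(\lambda^{+\tau})^\theta$.*

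Lemma 2 yields Theorem 1. Take the least $\lambda$ as in Lemma 1, put $\theta=|\tau|$, and suppose that $\rho=\operatorname{cf}\lambda>\theta^+$. We can choose all the $\mu_i$ to be $\kappa$-strong and above $\aleph_\beta$. By the minimality of $\lambda$, every $i$ of cofinality $\theta^+$ lies in $S$. Hence $\lambda^\kappa=\lambda^\rho\le(\lambda^{+\tau})^\theta$, a contradiction. So $\operatorname{cf}\lambda=\theta^+$, and $\lambda$ is the required witness.

For the next two lemmas we keep the notation of Lemma 2. Two functions on a stationary subset of $\rho$ are *almost disjoint* if they agree only on a nonstationary set.

**Lemma 3** (Galvin–Hajnal [GH]). *If $T\subseteq\rho$ is stationary, $\xi<\rho$ and $|A_i|\le\mu_i^{+\xi}$ for $i\in T$, then every almost disjoint family $\mathcal A\subseteq\prod_{i\in T}A_i$ has size at most $\lambda^{+\xi}$.*

*Proof.* We use induction on $\xi$, for all $T$, and may take $A_i=\mu_i^{+\xi}$. If $\xi=0$, then by Fodor's theorem each $f\in\mathcal A$ is bounded below $\lambda$ on a stationary set. This restriction determines $f$, and there are only $\lambda$ such restrictions.

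If $\xi$ is a limit, then for each $f$ there is $\zeta<\xi$ with $f(i)<\mu_i^{+\zeta}$ on a stationary set. The induction hypothesis applies to each choice of $\zeta$ and the set, and $2^\rho<\lambda$.

Let $\xi=\zeta+1$. For $f\in\mathcal A$, the set $B(f)$ of all $f'\in\mathcal A$ with $f'\le f$ on a stationary set has size at most $2^\rho\cdot\lambda^{+\zeta}=\lambda^{+\zeta}$. If $|\mathcal A|>\lambda^{+\xi}$, take $\mathcal A_0\subseteq\mathcal A$ of size $\lambda^{+\xi}$ and $f\in\mathcal A$ outside $\bigcup_{f'\in\mathcal A_0}B(f')$. Then $\mathcal A_0\subseteq B(f)$, which is impossible. ∎

**Lemma 4.** *For $\xi\le\tau$, the set $[\lambda^{+\xi}]^{\le\lambda}$ has a $\subseteq$-cofinal subset of size at most $(\lambda^{+\tau})^\theta$.*

*Proof.* We use induction on $\xi$; the case $\xi=0$ is trivial. If $\xi$ is a successor, every set of size $\le\lambda$ is bounded in $\lambda^{+\xi}$, and we combine the families for the initial segments. If $\xi$ is a limit, take all unions $\bigcup_{\zeta<\xi}Y_\zeta$ with $Y_\zeta$ from the family for $\zeta$. ∎

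*Proof of Lemma 2.* The functions $i\mapsto X\cap\mu_i$, for $X\in[\lambda]^{\le\rho}$, are almost disjoint. So by the definition of $S$ there is an almost disjoint family $\mathcal A$ of $\lambda^\rho$ functions $f$ on $S$, where each $f(i)$ is a map from $\theta$ into $\mu_i^{+\tau}$.

For each stationary $T\subseteq S$ choose a maximal almost disjoint family $\mathcal G_T\subseteq\prod_{i\in T}\mu_i^{+\tau}$. By Lemma 3 the union $\mathcal G$ of these families has size at most $\lambda^{+\tau}$. By Lemma 4 there is a cofinal family $\mathcal C\subseteq[\mathcal G]^{\le\lambda}$ of nonempty sets with $|\mathcal C|\le(\lambda^{+\tau})^\theta$. For $Y\in\mathcal C$ fix an enumeration $Y=\{g_\alpha:\alpha<\lambda\}$ and let

$$W_Y(i)=\{g_\alpha(i):\alpha<\mu_i,\ i\in\operatorname{dom}g_\alpha\}.$$

Say that $Y$ *captures* $f$ if $\operatorname{ran}f(i)\subseteq W_Y(i)$ for stationarily many $i$. Since $|W_Y(i)|^\theta\le\mu_i$ for $i\in S$, Lemma 3 shows that $Y$ captures at most $2^\rho\cdot\lambda=\lambda$ members of $\mathcal A$. So the following claim finishes the proof.

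*Claim.* Every $f\in\mathcal A$ is captured by some $Y\in\mathcal C$.

[*Proof.* For each $\zeta<\theta$ and each stationary $T\subseteq S$, maximality gives $g_{\zeta,T}\in\mathcal G_T$ that agrees with $i\mapsto f(i)(\zeta)$ on a stationary set. Let $Y\in\mathcal C$ contain all these functions. Suppose that $T=\{i\in S:f(i)(\zeta)\notin W_Y(i)\}$ is stationary. Then $g_{\zeta,T}$ is some $g_\alpha$, and $g_\alpha(i)=f(i)(\zeta)$ for some $i\in T$ with $\mu_i>\alpha$, a contradiction. So these $\theta$ sets are nonstationary, and so is their union.] ∎

Theorem 1 is now proved, and we turn to the rules.

**Lemma 5.** *If $\beta\in F$, then $F_\beta\subseteq F$.*

*Proof.* Let $\tau=t(\beta)$, and let $\aleph_\delta>\aleph_\beta$ be a $|\beta|$-strong $\tau$-witness. Then $\delta\ge\beta+|\tau|^+$. Let $\beta'\in F_\beta$ have tail $\tau'$, and put $\beta''=\max(\beta,\beta')+\tau'$. Then $\beta''<\delta$, $|\beta''|=|\beta|$ and $t(\beta'')=\tau'\le\tau$. So $\aleph_\delta$ satisfies (2) for $\beta''$, and $\beta''\in F$. By Theorem 1 there is a $\tau'$-witness above $\aleph_{\beta''}^{|\beta''|}$, and it shows that $\beta'\in F$. ∎

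*Proof of Theorem 2.* Let $\beta\in F$ have tail $\tau$. By Lemma 5, $F$ contains every smaller critical ordinal with tail $\tau$. It also contains $\beta+\xi+\tau'$ whenever $\xi<|\tau|^+$, $\tau'\in I$ and $\tau'\le\tau$. This gives (a), (b) and (c).

For (d), let $\theta=|\tau|$ and write $\gamma=\gamma'+\theta^+$, where $\gamma'\ge\theta^+$ by (c). Let $\tau'\ge\tau$ and $h(\tau')=\gamma$. By (c), $|\tau'|=\theta$. By (a), $\gamma'+\tau'\in F$, so there is a $|\gamma|$-strong $\tau'$-witness $\aleph_\delta$ with $\delta>\gamma'$. As $\operatorname{cf}\delta=\theta^+$, we have $\delta\ge\gamma$. If $\delta>\gamma$, the same witness would put $\gamma+\tau'$ into $F$, contrary to $h(\tau')=\gamma$. So $\aleph_\gamma$ is itself a $\tau'$-witness. This holds for all such $\tau'$, and therefore

$$\aleph_\gamma^{|\gamma|}\ge\aleph_{\gamma+s}.$$

Now suppose that $h(\tau'')>\gamma$, so that $\tau''<\tau$. By Theorem 1 there is a $|\gamma|$-strong $\tau''$-witness above $\aleph_\gamma$. It lies above $\aleph_{\gamma+s}$, and by its cofinality also above $\aleph_{\gamma+s+\tau''}$. The ordinal $\gamma+s+\tau''$ is critical and has cardinality $|\gamma|$, so it belongs to $F$. Hence $h(\tau'')>\gamma+s$. ∎

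For Theorem 3 we must prescribe both the powers of many singular cardinals and their places among the alephs.

**Theorem 4.** *Assume GCH, and let $\sigma$ be a regular uncountable cardinal with a supercompact cardinal above it. Let $\eta<\sigma$ be a successor ordinal, and let $g:\eta\to\sigma$ satisfy:*

$$\text{if }i<\eta\text{ is a limit and }\xi<g(i),\text{ then }g(m)>\xi\text{ for all large }m<i.\tag{4}$$

*There is a generic extension with no new bounded subsets of $\sigma$ in which the continuous sequence $\langle\mu_i:i\le\eta\rangle$ given by $\mu_0=\sigma^+$ and $\mu_{i+1}=\mu_i^{+g(i)+2}$ has these properties:*

*(i) $2^{\mu_i}=\mu_i^{+g(i)+1}$ for all $i<\eta$;*

*(ii) $\lambda^\nu\le\lambda^+\cdot\mu_i^\nu$ whenever $\mu_i\le\lambda<\mu_{i+1}$ and $\nu<\sigma$;*

*(iii) GCH holds below $\sigma$ and from $\mu_\eta$ on.*

Results of this kind for particular gaps are due to Magidor [M1] and Shelah [Sh1]; see [J] and [GJ] for later constructions. We have not found the statement for arbitrary $g$ in the literature, and we prove it below. First we draw the consequences.

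*Proof of Theorem 3.* Consider a model as in Theorem 4, and write $\mu_i=\aleph_{\delta_i}$. The sequence of indices $\delta_i$ is continuous, $\aleph_{\delta_0}=\sigma^+$, and $\delta_{i+1}=\delta_i+g(i)+2$.

*Claim.* In this model, a critical $\beta$ with tail $\tau$ belongs to $F$ if and only if

$$\text{there is }i<\eta\text{ with }\operatorname{cf}i=|\tau|^+,\ g(i)>\tau\text{ and }\delta_i>\beta.\tag{5}$$

[*Proof.* Let $\theta=|\tau|$, and let $\lambda$ be a $\theta^+$-strong $\tau$-witness. By (iii), $\sigma<\lambda<\mu_\eta$, and all singular cardinals in this interval have cofinality below $\sigma$. So by (ii), $\lambda=\mu_i$ for a limit $i$, and $\operatorname{cf}i=\theta^+$. Conversely, if $\operatorname{cf}i=\theta^+$, then $\mu_i$ is a strong limit and $\mu_i^{\theta^+}=\mu_i^{+g(i)+1}$ by (i). Now $(\mu_i^{+\tau})^\theta\ge\mu_i^{+\tau+1}$, with equality when $\tau<g(i)$ by (ii). So $\mu_i$ is a $\tau$-witness exactly when $\tau<g(i)$. Apply Theorem 1.]

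We may assume that $h^*$ has nonzero values, say $\gamma_0<\dots<\gamma_n$. Put

$$T_k=\{\tau:h^*(\tau)=\gamma_k\},\qquad r_k=\sup_{\tau\in T_k}(\tau+1),\qquad\nu_k=\sup_{\tau\in T_k}|\tau|^+.$$

By (c), $r_k\le\nu_k\le t(\gamma_k)$. We define $g$ in stages $k=0,\dots,n$. Stage $k$ starts at a position $i$ with $\delta_i<\gamma_k$; for $k=0$ this holds by (3).

In stage $k$, a *run* starting at $i$ is the assignment $g(i+b)=\min(b,r_k)$ for $b<\nu_k$, together with

$$g(i+\nu_k)=\begin{cases}r_k&\text{if }\nu_k\text{ is a successor cardinal,}\\0&\text{otherwise.}\end{cases}$$

Then $\delta_{i+\nu_k}=\delta_i+\nu_k$. For $\tau\in T_k$, the positions in the run that have cofinality $|\tau|^+$ and value above $\tau$ either include $i+\nu_k$ or are cofinal in it. So the run gives (5) for all $\tau\in T_k$ and all $\beta<\delta_i+\nu_k$.

*Case 1: $t(\gamma_k)>\nu_k$.* A run raises the index by at most $\nu_k\cdot2+2$, which is less than $t(\gamma_k)$, so the index stays below $\gamma_k$. We place runs one after another until, at a limit position, the index reaches $\gamma_k$. The next stage starts at that position.

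*Case 2: $t(\gamma_k)=\nu_k$.* We use the value $0$ until we reach a position $i$ with $\delta_i+\nu_k=\gamma_k$, and then place one run. The next stage starts with index $\gamma_k+2$ or, if $\nu_k$ is a successor cardinal, with index $\gamma_k+r_k+2$. For $k<n$ this is below $\gamma_{k+1}$, in the second case by (d).

After stage $n$ we add one last position with value $0$. The resulting length $\eta$ is a successor ordinal below $\sigma$, and $g$ satisfies (4).

By construction, (5) holds whenever $\beta<h^*(\tau)$. Conversely, suppose that $i$ is as in (5) and belongs to stage $k$. Then $\tau<r_k$, so $\tau$ is at most some member of $T_k$. By (b), $h^*(\tau)\ge\gamma_k\ge\delta_i>\beta$. Thus in the extension $F$ consists of the critical $\beta<h^*(t(\beta))$, and by (c) we get $h=h^*$. ∎

*Proof of Corollary 1.* The first part is Lemma 5. For the second, apply Theorem 3 with $\sigma=|\beta|^+$, letting $h^*(\tau')=\beta+|\tau|^+$ for $\tau'\le\tau$ and $h^*(\tau')=0$ otherwise. ∎

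*Proof of Corollary 2.* Take a limit cardinal $\Lambda$ above $A$ and above all ordinal values of $h^*$. Replace the value $\infty$ by $\Lambda$ at arguments below $\Lambda$, and by $0$ elsewhere. This preserves (b)–(d).

With the notation of the proof of Theorem 3, let $a_k$ be the least member of $I$ above $T_k$. The function $h^*$ is determined by the $\gamma_k$ and the $a_k$. Here $\nu_k$ is the least cardinal $\ge a_k$, and $\sup T_k$ is $\omega^\xi$ if $a_k=\omega^{\xi+1}$ and is $a_k$ otherwise. Rules (b)–(d) say that $a_0>\dots>a_n>\omega$, that $t(\gamma_k)\ge\nu_k$, and that when $t(\gamma_k)=\nu_k$ is a successor cardinal we have $\gamma_k>\nu_k$ and, if $k<n$, $\gamma_k+\sup T_k<\gamma_{k+1}$.

Let $B$ be the set of ordinals of a countable elementary submodel of a large $V_\Theta$, with $\Theta=|V_\Theta|$, that contains $A$ and these parameters. Define $e$ on $B$ by $e(\xi)=\xi$ for countable $\xi$, and

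$$e(\xi)=\aleph_{\operatorname{otp}(B\cap\alpha)}+\operatorname{otp}(B\cap[\aleph_\alpha,\xi))\quad\text{if }|\xi|=\aleph_\alpha>\aleph_0.$$

Then $e$ is increasing, commutes with $\xi\mapsto\xi+1$, and maps limits to limits. Define $\pi$ on $B$ by applying $e$ to the exponents in the Cantor normal form. It respects order, sums and tails. It maps $\aleph_\alpha$ to $\aleph_{\operatorname{otp}(B\cap\alpha)}$, and respects cardinalities, cardinal successors and limit cardinals.

Hence the parameters $\pi(\gamma_k)$ and $\pi(a_k)$ define a function $h'$ that obeys (b)–(d) and has values below $\aleph_{\omega_1}$. Moreover $h'(\pi(\tau))=\pi(h^*(\tau))$ for $\tau\in B\cap I$. Apply Theorem 3 to $h'$ with $\sigma=\aleph_{\omega_1+1}$. ∎

It remains to prove Theorem 4. We use Magidor's forcing [M2] with interleaved collapses [M1], indexed by measure sequences in the manner of Radin [R]. Cardinals will be preserved because the ultraproducts of the collapses are highly closed. To arrange this we adapt a device of Gitik and Sharon [GS], who change the values of generic functions at $\kappa$ in order to control a normal ultrapower.

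Let $\kappa>\sigma$ be supercompact and let $\chi=\kappa^{+\sigma}$. By Laver's theorem [L] there is a forcing of size $\kappa$, adding no subsets of $\sigma$, after which $\kappa$ is supercompact in every $\kappa$-directed closed extension. Call the resulting model $V'$. It satisfies GCH from $\kappa$ on. Let $\mathbb A$ be the poset of partial functions of size $<\kappa$ from $\chi^+\times\kappa$ into $V_\kappa$, and let $c$ be the generic function. From now on the ground model is $V=V'[c]$. In it $\kappa$ is supercompact, $2^\kappa=2^\chi=\chi^+$, and GCH holds above $\chi$.

Call an inaccessible $\mu>\sigma$ *suitable* if $2^\mu\ge\mu^{+\sigma}$ and, for every $\xi<\sigma$, the set $[\mu^{+\xi}]^{\le\mu}$ has a cofinal subset of size at most $\mu^{+\xi+1}$. Since $\mathbb A$ has the $\kappa^+$-c.c., $\kappa$ is suitable.

**Lemma 6.** *If the transitive closure of $X$ has size at most $\chi^+$, then there is a normal measure $D$ on $\kappa$, with ultrapower $j_D:V\to N$, such that $X\in N$ and $N$ contains every function from $\chi$ into $V^N_{j_D(\kappa)}$.*

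*Proof.* Let $j:V\to M$ witness that $\kappa$ is $\chi^+$-supercompact. Then $M=M'[j(c)]$, where $M'=j(V')$ and $j(c)$ is generic for $j(\mathbb A)$. As $j(\mathbb A)$ is $j(\kappa)$-closed in $M'$, every $\chi^+$-sequence of elements of $M'$ lies in $M'$. Put $R=V^M_{j(\kappa)}$.

For $e:\chi^+\to R$, obtain $c^e$ from $j(c)$ by changing the value at $(j(\alpha),\kappa)$ to $e(\alpha)$, for all $\alpha<\chi^+$. The change is made by an automorphism of $j(\mathbb A)$ in $M'$, so $c^e$ is generic over $M'$ and $M'[c^e]=M$. For each condition $p\subseteq c$ we still have $j(p)\subseteq c^e$, because $j(p)$ only involves second coordinates below $\kappa$. Hence $j\restriction V'$ extends to an elementary embedding $j^e:V\to M$ with $j^e(c)=c^e$.

Each $f:\kappa\to V_\kappa$ has a name that uses only first coordinates in a set $a_f\subseteq\chi^+$ of size $\kappa$. Therefore $j^e(f)(\kappa)$ depends only on $e\restriction a_f$; call it $\Phi_f(e\restriction a_f)$.

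There are $\chi^+$ such functions $f$, and $(\chi^+)^\chi=\chi^+$. So we can find $Y\subseteq R$ of size $\chi^+$ that includes $\chi^+$ and the transitive closure of $\{X\}$, is closed under $\chi$-sequences, and contains $\Phi_f(b)$ for all $f$ and all $b:a_f\to Y$. Let $e$ map $\chi^+$ onto $Y$. Then

$$Y=\{j^e(f)(\kappa)\mid f:\kappa\to V_\kappa\},$$

since $e(\alpha)$ is obtained from $f=c(\alpha,\cdot)$.

Let $D$ be the normal measure derived from $j^e$. The factor map $k:N\to M$ takes $V^N_{j_D(\kappa)}$ isomorphically onto $Y$, and its inverse fixes transitive subsets of $Y$ pointwise. So $X\in N$, and $k$ is the identity on $\chi+1$. If $b:\chi\to V^N_{j_D(\kappa)}$, then $k\circ b\in Y$, and $b=k^{-1}(k\circ b)\in N$. ∎

*Definition.* By recursion on $\kappa_u$, a *node* is a pair $u=(\kappa_u,\langle U^u_i:i<\ell(u)\rangle)$, with $\kappa_u$ suitable and *level* $\ell(u)\le\eta$, that satisfies (N1)–(N3) below for each $i<\ell(u)$. We write $x<u$ if $\kappa_x<\kappa_u$ and $\ell(x)<\ell(u)$, and in that case

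$$\mathbb C(x,u)=\operatorname{Col}(\kappa_x^{+g(\ell(x))+1},<\kappa_u).$$

(N1) $U^u_i$ is a nonprincipal $\kappa_u$-complete ultrafilter on the nodes $x<u$ of level $i$. It is normal: every $f$ with $f(x)<\kappa_x$ is constant almost everywhere.

(N2) If $m<i$ and $A\in U^u_m$, then $A\cap V_{\kappa_x}\in U^x_m$ for $U^u_i$-almost all $x$.

(N3) In the ultraproduct $\mathbb Q^u_i=\prod_x\mathbb C(x,u)/U^u_i$, every decreasing sequence of length at most $\kappa_u^{+g(i)}$ has a lower bound.

Taking complements gives the converse of (N2). Normality has its usual consequences. For any club in $\kappa_u$, almost all $\kappa_x$ lie in it, and $U^u_i$ is closed under diagonal intersections. If $K_x\subseteq V_{\kappa_x}$ for almost all $x$, then there is $K\subseteq V_{\kappa_u}$ with $K_x=K\cap V_{\kappa_x}$ for almost all $x$.

**Lemma 7.** *There is a node $u^*$ of level $\eta$ with $\kappa_{u^*}=\kappa$.*

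*Proof.* We construct nodes $u_i=(\kappa,\langle U_m:m<i\rangle)$ for $i\le\eta$. There is nothing to do at $0$ or at limits. Given $u_i$ with $i<\eta$, apply Lemma 6 to $X=u_i$. The model $N$ contains $V_{\kappa+1}$, has the same cardinals up to $\chi$, and contains the cofinal families that make $\kappa$ suitable. Conditions (N1)–(N3) pass down to $N$, so $u_i$ is a node in $N$.

Let $A\in U_i$ if and only if $u_i\in j_D(A)$. Then (N1) is clear, and (N2) holds because $j_D(A)\cap V_\kappa=A$. The map $[H]\mapsto j_D(H)(u_i)$ is an isomorphism of the ultraproduct onto $\operatorname{Col}(\kappa^{+g(i)+1},<j_D(\kappa))^N$. So (N3) follows from the closure in Lemma 6. ∎

*Definition.* For nodes $v<u$, the poset $\mathbb P(v,u)$ consists of the pairs $p=(s,H)$, where $s$ is a finite chain of nodes from $v$ to $u$ (the *nodes of $p$*) and $H$ is a function such that:

(P1) $s\setminus\{u\}\subseteq\operatorname{dom}H$. For each $x\in\operatorname{dom}H$ there are consecutive $y<z$ in $s$ with $y\le x<z$, and $H(x)\in\mathbb C(x,z)$.

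(P2) If $y<z$ are consecutive in $s$ and $\ell(y)<i<\ell(z)$, then the nodes of level $i$ in $\operatorname{dom}H$ form a set in $U^z_i$. Such a level $i$ is *missing* from $p$.

We let $(s',H')\le(s,H)$ if $s'\supseteq s$, $\operatorname{dom}H'\subseteq\operatorname{dom}H$, and $H'(x)\supseteq H(x)$ for all $x\in\operatorname{dom}H'$. The extension is *direct*, written $\le^*$, if $s'=s$. The poset $\mathbb P(v,v)$ is trivial.

Below a condition that has $y$ as a node, $\mathbb P(v,u)$ factors as $\mathbb P(v,y)\times\mathbb P(y,u)$. If $\ell(z)=\ell(y)+1$, then $\mathbb P(y,z)$ is just $\mathbb C(y,z)$. Every $\le^*$-decreasing sequence of length at most $\kappa_v$ has a $\le^*$-lower bound, obtained by intersecting the domains and taking unions of the values.

Let $i$ be missing from $p$, between the nodes $y$ and $z$. For $w\in\operatorname{dom}H$ of level $i$, form $p+w$ by adding $w$ to $s$ and deleting from $\operatorname{dom}H$ all nodes incomparable with $w$. By (N1) and (N2), $p+w$ is a condition for $U^z_i$-almost all $w$. When it is a condition, every extension of $p$ that has $w$ as a node extends $p+w$.

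**Lemma 8.** *Let $i$ be missing from $p$. Let $E$ be a set of conditions that is closed under direct extensions and contains a direct extension of every condition. There is $q\le^*p$ such that $q+w$ is a condition in $E$ for every $w\in\operatorname{dom}H^q$ of level $i$.*

*Proof.* Let $y<z$ be as above, and let $\langle w_\alpha:\alpha<\kappa_z\rangle$ enumerate the nodes $w$ of level $i$ for which $p+w$ is a condition. We choose $r_\alpha\le^*p+w_\alpha$ in $E$, with function $H_\alpha$, so that on the levels above $i$ the domains of the $H_\alpha$ decrease and the values increase.

This is possible. At step $\alpha$, on the levels above $i$, keep only those $x$ with $\kappa_x>\alpha$ that lie in all earlier domains, and add to the value at $x$ all the earlier values. Then extend directly into $E$.

We define $H^q$ on four ranges of levels.

On the levels $\ge\ell(z)$, intersect all the domains and take unions of the values. The measures there are $\kappa_z^+$-complete and the collapses are $\kappa_z^+$-closed.

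On the levels between $i$ and $\ell(z)$, keep $x$ if $x\in\operatorname{dom}H_\alpha$ for all $\alpha<\kappa_x$, and if $w_\alpha<x$ implies $\alpha<\kappa_x$. By normality almost all $x$ are kept. Put $H^q(x)=\bigcup_{\alpha<\kappa_x}H_\alpha(x)$.

For the levels below $i$, let $K_\alpha\subseteq V_{\kappa_{w_\alpha}}$ be the restriction of $H_\alpha$ to these levels. By normality there are a function $K$ and a set $B\in U^z_i$ such that $K_\alpha=K\restriction V_{\kappa_{w_\alpha}}$ for all $w_\alpha\in B$. We let $H^q$ be $K$ on these levels. The converse of (N2) gives (P2).

On level $i$, the domain is $B$, and $H^q(w_\alpha)=H_\alpha(w_\alpha)$.

Then $q\le^*p$. For each $w_\alpha\in B$, the pair $q+w_\alpha$ is a condition and a direct extension of $r_\alpha$. ∎

**Lemma 9.** *Every statement $\varphi$ of the forcing language is decided by a direct extension of any given condition. Hence $\mathbb P(v,u)$ adds no subsets of $\kappa_v$.*

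*Proof.* Call $p$ *bad* if no direct extension of $p$ decides $\varphi$. We show by induction on $n$ that every bad $p$ has a direct extension all of whose extensions with exactly $n$ new nodes are bad. For $n=0$ this is clear.

Assume it for $n$. Let $E$ consist of the conditions that either decide $\varphi$ or have only bad extensions with exactly $n$ new nodes. Given a bad $p$ and a missing level $i$, apply Lemma 8 to get $q$. Shrink level $i$ of $q$ so that all $q+w$ force $\varphi$, or all force $\neg\varphi$, or all are of the second kind. The conditions $q+w$ are predense below $q$, so in the first two cases $q$ would decide $\varphi$. Hence every extension of $q$ with $n+1$ new nodes, one of them of level $i$, is bad. Treating the fewer than $\sigma$ missing levels in turn completes the induction.

If there were a bad condition, $\omega$ further steps would give a condition all of whose extensions are bad, which is absurd. The last assertion follows from the closure of $\le^*$. ∎

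**Lemma 10.** *Let $v\le y<z$ be nodes, where $y$ and $z$ have levels $i$ and $i+1$. Let $\mu=\kappa_y$, $\xi\le g(i)$ and $(p,d)\in\mathbb P(v,y)\times\mathbb C(y,z)$. Suppose that $g(m)\ge\xi$ for every level $m$ strictly between those of the last two nodes of $p$. Then $(p,d)$ forces that every function from $\mu^{+\xi}$ into the ordinals lies in the extension by $\mathbb P(v,y)$, and that its range is covered by a set in $V$ of size $\mu^{+\xi}$.*

*Proof.* If $y=v$, this follows from the closure of $\mathbb C(y,z)$. Otherwise let $\dot f$ name such a function. The hypothesis passes to extensions of $(p,d)$, so it is enough to find one extension that forces the conclusion for $\dot f$.

For $r\le p$, let $y'$ be the last node of $r$ below $y$. The *lower part* of $r$ consists of its nodes up to $y'$ and the restriction of $H^r$ to the levels $\le\ell(y')$. Lower parts are elements of $V_\mu$, so there are at most $\mu$ of them. At each *upper level* $m$ of $r$, meaning $\ell(y')<m<i$, the function $H^r$ determines an element $[r]_m\in\mathbb Q^y_m$. If $r$ and $r'$ have the same lower part and $[r']_m\le[r]_m$ at all upper levels, then they are compatible.

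Let $\mathbb Q$ be the full product of $\mathbb C(y,z)$ and the posets $\mathbb Q^y_m$ for the upper levels $m$ of $p$. By (N3), decreasing sequences of length at most $\mu^{+\xi}$ in $\mathbb Q$ have lower bounds. We build such a sequence, starting from $d$ and the $[p]_m$, with one step for each pair $(a,\alpha)$, where $a$ is a lower part and $\alpha<\mu^{+\xi}$.

At step $(a,\alpha)$ we look for $(r,d')$ deciding $\dot f(\alpha)$ such that $r\le p$ has lower part $a$, and such that $d'$ and the $[r]_m$, for the upper levels $m$ of $r$, extend the corresponding current coordinates. If there is such a pair, we choose one, put $r$ into a set $R_\alpha$, and replace those coordinates by $d'$ and the $[r]_m$.

Take a lower bound of the sequence. It gives $d^*\le d$ and $q\le^*p$, where the $[q]_m$ are the remaining coordinates of the bound. Each $R_\alpha$ has size at most $\mu$, and $(r,d^*)$ decides $\dot f(\alpha)$ for every $r\in R_\alpha$.

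Moreover $R_\alpha$ is predense below $q$. Given $r'\le q$, choose $(r'',d'')\le(r',d^*)$ deciding $\dot f(\alpha)$, and let $a$ be the lower part of $r''$. This pair was a candidate at step $(a,\alpha)$, so some $r$ was chosen there. As $[r'']_m\le[q]_m\le[r]_m$ at all upper levels of $r$, the conditions $r$ and $r''$ are compatible.

Thus below $(q,d^*)$ the value $\dot f(\alpha)$ is determined by a member of $R_\alpha$ in the generic filter on $\mathbb P(v,y)$, and there are at most $\mu$ possibilities for it. ∎

*Proof of Theorem 4.* Let $v<u^*$ be a node of level $0$, and let $G$ be generic for $\mathbb P(v,u^*)$. By density, $G$ selects one node $x_i$ of each level $i\le\eta$, and the sequence $\mu_i=\kappa_{x_i}$ is increasing and continuous. By Lemma 9 no subsets of $\mu_0$ are added.

Fix $i<\eta$. Below a condition in $G$ the forcing factors as

$$\mathbb P(v,x_i)\times\mathbb C(x_i,x_{i+1})\times\mathbb P(x_{i+1},u^*).$$

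The first factor has size at most $(2^{\mu_i})^V<\mu_{i+1}$. So the product of the first two has size $\mu_{i+1}$ and the $\mu_{i+1}$-c.c. The third adds no subsets of $\mu_{i+1}$, by Lemma 9. Hence every subset of $\mu_{i+1}$ in $V[G]$ has a name in $V$ for the first two factors. In particular $\mu_{i+1}$ remains a cardinal, and by continuity so do all the $\mu_m$.

Put $\lambda_\xi=(\mu_i^{+\xi})^V$. The second factor collapses all cardinals strictly between $\lambda_{g(i)+1}$ and $\mu_{i+1}$. By Lemma 10 with $\xi=0$, all subsets of $\mu_i$ are added by the first factor, so $2^{\mu_i}<\mu_{i+1}$ in $V[G]$. Since $\mu_i$ is suitable in $V$, it has at least $\lambda_\sigma$ subsets there. Therefore in $V[G]$

$$2^{\mu_i}=|\lambda_{g(i)+1}|\quad\text{and}\quad\mu_{i+1}=(2^{\mu_i})^+.\tag{6}$$

Let $\xi\le g(i)$. If $i$ is not a limit, some condition in $G$ satisfies the hypothesis of Lemma 10. By (4) this is also true for limit $i$, except possibly when $\xi=g(i)$ is a limit ordinal. Whenever the lemma applies, $\lambda_{\xi+1}$ remains a cardinal.

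In the exceptional case $\lambda_{g(i)}$ is a cardinal of cofinality below $\sigma$. By König's theorem it differs from $2^{\mu_i}$, so (6) shows that $\lambda_{g(i)+1}$ remains a cardinal as well. This proves (i) and the equation $\mu_{i+1}=\mu_i^{+g(i)+2}$.

For (ii), let $\lambda=\lambda_\xi$ with $\xi\le g(i)+1$, and let $\nu<\sigma$. By Lemma 10 and suitability, there is a family of at most $\lambda_{\xi+1}$ sets of size at most $\mu_i$ such that the range of every function from $\nu$ into $\lambda$ lies in one of them. Hence $\lambda^\nu\le\lambda^+\cdot\mu_i^\nu$.

Two collapses finish the construction. First force with $\operatorname{Col}(\sigma,<\mu_0)$. This makes $\mu_0=\sigma^+$. It has size $\mu_0$ and adds no sequences of length below $\sigma$, so it preserves (i), (ii) and the cardinals from $\mu_0$ on.

Since $\eta$ is a successor, the forcing over $V$ so far has size $\kappa=\mu_\eta$ below a condition. So we still have $2^\kappa=2^\chi=\chi^+$ and GCH above $\chi$. Now force with $\operatorname{Col}(\kappa^+,\chi^+)$. This adds no $\kappa$-sequences and gives GCH from $\kappa$ on. No step has added a bounded subset of $\sigma$, so GCH holds below $\sigma$, and (iii) follows. ∎

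### References

[GH] F. Galvin and A. Hajnal, *Inequalities for cardinal powers*, Ann. of Math. **101** (1975), 491–498.

[GJ] M. Gitik and S. Jirattikansakul, *Extender-based Magidor-Radin forcings without top extenders*, arXiv:2306.12831.

[GS] M. Gitik and A. Sharon, *On SCH and the approachability property*, Proc. Amer. Math. Soc. **136** (2008), 311–320.

[J] S. Jirattikansakul, *Blowing up the power of a singular cardinal of uncountable cofinality with collapses*, arXiv:2011.00409.

[JS] T. Jech and S. Shelah, *On a conjecture of Tarski on products of cardinals*, Proc. Amer. Math. Soc. **112** (1991), 1117–1124.

[L] R. Laver, *Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing*, Israel J. Math. **29** (1978), 385–388.

[M1] M. Magidor, *On the singular cardinals problem I*, Israel J. Math. **28** (1977), 1–31.

[M2] M. Magidor, *Changing cofinality of cardinals*, Fund. Math. **99** (1978), 61–71.

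[R] L. B. Radin, *Adding closed cofinal sequences to large cardinals*, Ann. Math. Logic **22** (1982), 243–261.

[Sh1] S. Shelah, *The singular cardinals problem: independence results*, in: Surveys in Set Theory, London Math. Soc. Lecture Note Ser. 87, 1983, 116–134.

[Sh3] S. Shelah, *Analytical guide and updates for "Cardinal Arithmetic"*, arXiv:math/9906022.

[T] A. Tarski, *Quelques théorèmes sur les alephs*, Fund. Math. **7** (1925), 1–14.
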